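\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\area}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A Mahler inequality for the Holmes-Thompson area]{A Mahler inequality for the Holmes-Thompson boundary area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

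\begin{abstract}
We determine, up to a universal constant, the least Holmes-Thompson area of the unit sphere of an $n$-dimensional normed space: it is comparable to the area of the cube. Earlier methods lose a factor $\sqrt n$, even with Mahler's and Petty's conjectured inequalities as input. More precisely, once both are divided by their values for the cube, the area of the unit sphere and the volume of the unit ball agree up to the square of a logarithm.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%

In 1932 Go\l\k{a}b \cite{Gol32} proved that the unit circle of a normed plane, measured in its own norm, has length between $6$ and $8$. Looking for analogues in higher dimensions, Holmes and Thompson \cite{HT79} introduced the functional
\begin{equation}\label{eq:area}
  B\mapsto \area_B(\partial B)=\frac1{\eps_{n-1}}\int_{\partial B}|\pi_{u(x)^\perp}(B^\circ)|\,d\mathcal H^{n-1}(x).
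\end{equation}
Here $B\subset\R^n$ is a convex body containing the origin in its interior, $B^\circ$ is its polar, $u(x)$ is the unit normal at $x$, and $\pi_{u^\perp}$ is the orthogonal projection onto $u^\perp$. We write $|\cdot|$ for Lebesgue measure in the relevant dimension and $\eps_k$ for the volume of the Euclidean unit $k$-ball.

Like the volume product $|B||B^\circ|$, this functional is invariant under linear maps and under polarity. Balacheff, Solanes and Tzanev \cite{BST20} carried the analogy further by showing that it has a unique Santal\'o point. We are concerned with the counterpart of Mahler's problem: \emph{how small can the area of a unit sphere be?} The question goes back to \cite{HT79}; see also \cite{Tho96,AT04}. From now on $n\ge2$ and $B=-B$.

The minimum is $6$ for $n=2$. For $n=3$ it is $36/\pi$, by a theorem of \'Alvarez Paiva, Ivanov and Thompson (see \cite{AT04}). To describe what is known for larger $n$, let
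\[
  a_n=\frac{n^2\,4^n}{2\,n!\,\eps_{n-1}}
\]
be the value of \eqref{eq:area} for the cube, and set
\[
  \alpha(B)=\frac{\area_B(\partial B)}{a_n},\qquad \nu(B)=\frac{n!}{4^n}\,|B||B^\circ| .
\]
The number $\nu(B)$ is the Holmes-Thompson volume of the unit ball, also divided by its value for the cube. The isoperimetric inequality of \cite[Theorem 6.6.4]{Tho96} and \cite[Section 3.2]{BST20} gives
\begin{equation}\label{eq:old}
  \alpha(B)\ge \frac{2\eps_{n-1}}{n\eps_n}\,\nu(B)^{1-1/n},\qquad\text{where}\qquad \frac{2\eps_{n-1}}{n\eps_n}\sim\sqrt{\frac{2}{\pi n}} .
\end{equation}
Kuperberg's estimate \cite{Kup08} for $\nu$ then bounds $\alpha$ from below by an exponentially small quantity. Mahler's inequality $\nu\ge1$, whose proof was announced in \cite{OAI26a}, raises this to the order $n^{-1/2}$. The optimal isoperimetric inequality, which follows from Petty's conjecture (see \cite{OAI26b}), improves \eqref{eq:old} only by a bounded factor.

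Our first result closes the remaining gap, up to a constant.

\begin{theorem}\label{th:main}
There is a universal constant $c>0$ such that the unit ball $B$ of any $n$-dimensional normed space satisfies
\[
  \area_B(\partial B)\ge c\,a_n .
\]
\end{theorem}

So the least area of a unit sphere lies between $c\,a_n$ and $a_n$ in every dimension. The factor $n^{-1/2}$ in \eqref{eq:old} is really present for the Euclidean ball. What we show is that the ratio $\alpha/\nu$ can be small only if the volume product is far above its minimum.

\begin{theorem}\label{th:ratio}
There is a universal constant $c'>0$ such that the unit ball $B$ of any $n$-dimensional normed space satisfies
\[
  c'\,\frac{\nu(B)}{(1+\log\nu(B))^2}\le\alpha(B)\le\nu(B).
\]
\end{theorem}

The upper bound is classical (see \cite{Tho96,Mus04}). The Euclidean ball shows that the exponent $2$ cannot be replaced by any number smaller than $1/2$. Since the Santal\'o point of a symmetric body is its center, we get the following in the setting of \cite{BST20}.

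\begin{corollary}\label{cor}
Let $B\subset\R^n$ be a centrally symmetric convex body and $x$ an interior point. Then $\area_{B-x}(\partial(B-x))\ge c\,a_n$. If moreover $\area_{B-x}(\partial(B-x))\le a_n$, then the volume product of $B$ with respect to its center is at most $C\,4^n/n!$, where $C$ is universal.
\end{corollary}

In contrast with Mahler's problem, the cube is never an exact minimizer. In the plane it is beaten by the regular hexagon, and in higher dimensions by the following polytopes.

\begin{proposition}\label{prop:example}
For $n\ge3$, the body $B_n=\{x : |x_k|+|x_l|\le1\text{ for all }k\ne l\}$ satisfies
\[
  \alpha(B_n)=1-\frac{2n-4}{2^n}.
\]
\end{proposition}

We do not find the exact minimum, and the constant produced by our proof is extremely small. The hexagon, the rhombic dodecahedron $B_3$ and the $24$-cell $B_4$ all have $\alpha=3/4$. We conjecture that $3/4$ is the best constant in Theorem \ref{th:main}, and that the minimum of $\alpha$ tends to $1$ with the dimension.

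The idea of the proof is the following. To each $x\in B$ we attach the cap of $B^\circ$ formed by the covectors that almost attain the value $1$ at $x$, and we stretch $B^\circ$ by doubling this cap. A weighted form of Mahler's inequality says that, on average over $x$, the stretched body is large. On the other hand, if the area is small compared with the volume, then the facets of $B$ and of $B^\circ$ are typically almost orthogonal. We prove that in this case stretching adds little volume.

In section \ref{sec:background} we express $\alpha/\nu$ in terms of random facet normals and prove Proposition \ref{prop:example}. Section \ref{sec:weighted} contains the weighted inequality. Its proof adapts the complex-analytic proof of Mahler's inequality in \cite{OAI26a}. We quote that work from memory, so we give all the details, and we claim no originality for the method of that section. In section \ref{sec:moments} we introduce the stretched bodies and bound the first two moments of their volume. In section \ref{sec:tail} we bound its tail in terms of $\alpha/\nu$. These estimates are put together in section \ref{sec:proof}.

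%%%%%%%%%%%%%%%%%%%%%%%%
\section{The area of a unit sphere in terms of facet normals}\label{sec:background}
%%%%%%%%%%%%%%%%%%%%%%%%

Both $\alpha$ and $\nu$ are continuous in the Hausdorff metric, so it is enough to prove Theorem \ref{th:ratio} for polytopes. Until section \ref{sec:proof}, $B$ is a symmetric polytope and $\pm b_1,\dots,\pm b_m$ are the vertices of $B^\circ$. We write $\|\cdot\|$ and $\|\cdot\|_*$ for the norms with unit balls $B$ and $B^\circ$, and $h_L$ for the support function of a compact convex set $L$. Our reference for convex geometry is \cite{Sch14}.

\subsection{Random normals}

Each facet of $B$ has the form $B\cap\{\langle b,\cdot\rangle=1\}$, with $b$ a vertex of $B^\circ$. Choose a facet with probability proportional to the volume of the cone over it, and call $Y\in B^\circ$ the corresponding vertex. Define $X\in B$ in the same way from the facets of $B^\circ$, independently of $Y$. Both $X$ and $Y$ have symmetric laws. Set
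\[
  \kappa=\E|\langle X,Y\rangle|,\qquad\text{and}\qquad \kappa_v=\E|\langle v,Y\rangle|\quad\text{for }v\in\partial B .
\]

\begin{lemma}\label{lem:kappa}
We have $\alpha(B)=\kappa\,\nu(B)$. Moreover $1/n\le\kappa_v\le1$ for all $v\in\partial B$, and therefore $1/n\le\kappa\le1$.
\end{lemma}

\begin{proof}
Let $F$ and $G$ run over the facets of $B$ and of $B^\circ$, with unit normals $u_F$ and $u_G$. By Cauchy's projection formula,
\[
  \eps_{n-1}\area_B(\partial B)=\frac12\sum_{F,G}|F||G||\langle u_F,u_G\rangle|=\frac{n^2}2\,|B||B^\circ|\,\kappa ,
\]
because $Y=u_F/h_B(u_F)$ with probability $|F|h_B(u_F)/(n|B|)$, and likewise for $X$. For the cube $\kappa=\nu=1$, which confirms the value of $a_n$ and gives the first claim.

Clearly $\kappa_v\le1$. If $\ell$ is the Euclidean length of $v$, the same formula gives $\kappa_v=2\ell\,|\pi_{v^\perp}B|/(n|B|)$. The chords of $B$ parallel to $v$ have length at most $2\ell$, so $\kappa_v\ge1/n$.
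\end{proof}

For a compact convex set $L$, the mixed volume $V(B[n-1],L)$ equals $|B|\,\E h_L(Y)$. Minkowski's first inequality \cite[Theorem 7.2.1]{Sch14}, applied to $B$ and to $B^\circ$, therefore reads
\begin{equation}\label{eq:minkowski}
  |L|\le|B|\,\big(\E h_L(Y)\big)^n,\qquad |L|\le|B^\circ|\,w(L)^n,\qquad\text{where } w(L)=\E h_L(X).
\end{equation}
The mean width $w$ is monotone and Minkowski linear, and $w(B^\circ)=1$.

\subsection{Proof of Proposition \ref{prop:example}}

The body $B_n$ is the union of the cube $[-\frac12,\frac12]^n$ and of $2n$ pyramids with apexes $\pm e_k$. Hence $|B_n|=2$. By symmetry, $Y$ is uniformly distributed on the vectors $\pm e_k\pm e_l$ with $k\neq l$.

The polar body is $\{p:\max|p_k|\le1,\ \sum|p_k|\le2\}$, and its volume is $(2^n-n)\,2^n/n!$. The cones over its facets $p_k=\pm1$ have total volume $n\,2^n/n!$. For these facets $X=\pm e_k$ and $\kappa_X=2/n$. For the other facets $X=\frac12(\pm1,\dots,\pm1)$ and $\kappa_X=1/2$. By Lemma \ref{lem:kappa},
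\[
  \alpha(B_n)=\frac2{2^n}\Big(n\cdot\frac2n+(2^n-2n)\cdot\frac12\Big)=1-\frac{2n-4}{2^n}.\qquad\square
\]

%%%%%%%%%%%%%%%%%%%%%%%%
\section{A weighted form of Mahler's inequality}\label{sec:weighted}
%%%%%%%%%%%%%%%%%%%%%%%%

Let $\rho:[-1,1]\to[1,\infty)$ be a bounded Borel function, and let $r=\int_{-1}^1\rho$. For $x\in B$ define
\begin{equation}\label{eq:Kx}
  K_x=\conv\big\{\rho(\langle b,x\rangle)\,b\ :\ b\in\{\pm b_1,\dots,\pm b_m\}\big\}.
\end{equation}
This polytope contains $B^\circ$.

\begin{proposition}\label{prop:weighted}
We have
\[
  \int_B|K_x|\,dx\ge\frac{(2r)^n}{n!}.
\]
\end{proposition}

For $\rho=1$ this is Mahler's inequality $\nu(B)\ge1$. For the cube, equality holds for every $\rho$.

\subsection{A conformal map}

We first need a planar domain with prescribed harmonic measure. The construction is that of Gross \cite{Gro19}.

\begin{lemma}\label{lem:conformal}
There are continuous functions $\lambda_-<\lambda_+$ on $(-1,1)$ and a conformal map $F$ from the unit disc onto the Jordan domain
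\[
  U=\{q+\ii t\ :\ |q|<1,\ \lambda_-(q)<t<\lambda_+(q)\},
\]
continuous up to the boundary and with $F(0)=0$, which has the following property. If $\zeta$ is uniformly distributed on the unit circle, then the law of $F(\zeta)$ is $\rho(\pm q)\,dq/(2r)$ on the graph of $\lambda_\pm$.
\end{lemma}

\begin{proof}
Define $h:[0,\pi]\to[-1,1]$ by $\int_{h(\theta)}^1\rho=r\theta/\pi$, and extend it by $h(\theta+\pi)=-h(\theta)$. This function is Lipschitz and has mean zero. Let $F$ be the holomorphic function with $F(0)=0$ whose real part has boundary values $h$. Since $h'\in L^2$, the derivative $F'$ belongs to the Hardy space $H^2$, and $F$ is continuous on the closed disc.

At almost every $\zeta=e^{\ii\theta}$ we have $\im(\zeta F'(\zeta))=-h'(\theta)$, and hence
\[
  \re\big((1-\zeta^2)F'(\zeta)\big)=-2h'(\theta)\sin\theta>0 .
\]
So the left-hand side is positive in the whole disc. Use the coordinate $\xi=\frac12\log\frac{1+\zeta}{1-\zeta}$, which ranges over a horizontal strip. In this coordinate the inequality says that $\re(dF/d\xi)>0$. Integrating along a segment, we get
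\[
  \re\frac{F(\xi_+)-F(\xi_-)}{\xi_+-\xi_-}>0
\]
for $\xi_+$ on the upper edge and $\xi_-$ on the lower edge of the strip. When $F(\xi_+)$ and $F(\xi_-)$ have the same real part, this means that $\im F(\xi_+)>\im F(\xi_-)$.

As $h$ is strictly monotone on each half circle, $F$ maps the upper and lower half circles bijectively onto the graphs of two functions $\lambda_+>\lambda_-$. Thus $F$ is injective on the circle. By the argument principle it maps the disc conformally onto the enclosed domain. The law of $F(\zeta)$ is read off from the definition of $h$.
\end{proof}

\subsection{Feasible bases}

For $l=1,\dots,m$, let $F_l$ be a conformal map from the unit disc onto a Jordan domain $U_l$, continuous up to the boundary and with $F_l(0)=0$. Extend $\langle b_l,\cdot\rangle$ complex linearly to $\C^n$.

Call $I\subset\{1,\dots,m\}$ a \emph{basis} if $b_I=(b_l)_{l\in I}$ is a basis of $\R^n$. Given a basis $I$ and points $\zeta=(\zeta_l)_{l\in I}$ of the closed disc, let $z_I(\zeta)\in\C^n$ be the solution of $\langle b_l,z\rangle=F_l(\zeta_l)$, $l\in I$. Let $P_I$ be the probability that
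\[
  \langle b_l,z_I(\zeta)\rangle\in\overline{U_l}\qquad\text{for all }l=1,\dots,m,
\]
when the $\zeta_l$, $l\in I$, are independent and uniform on the unit circle.

\begin{lemma}\label{lem:mass}
We have $\sum_IP_I\ge1$, where the sum runs over all bases.
\end{lemma}

\begin{proof}
We use the following classical fact. Let $\Omega\subset\C^n$ be an open neighborhood of $0$, and let $f:\Omega\to\C^m$ be holomorphic and vanish only at $0$. Write $|f|$ for its Hermitian norm. Suppose that $\{|f|\le s\}$ is compact for all $s<1$, and that $|f(z)|$ is comparable to $|z|^k$ near $0$. Then
\begin{equation}\label{eq:lelong}
  \int_{\{|f|<1\}}\det\big(f'(z)^*f'(z)\big)\,dV(z)\ge\frac{\pi^nk^n}{n!}.
\end{equation}
Indeed, $s^{-2n}$ times the integral over $\{|f|<s\}$ is nondecreasing in $s$. Its limit at $0$ is $\pi^n/n!$ times the generalized Lelong number of the weight $\log|f|$, and this number is $k^n$ by the comparison theorem. See \cite[Chapter III, Sections 5 and 7]{Dem12}.

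Take $\Omega=\{z:\langle b_l,z\rangle\in U_l\text{ for all }l\}$ and $f_l(z)=\big(F_l^{-1}(\langle b_l,z\rangle)\big)^k$. The hypotheses hold because the $b_l$ span $\R^n$. By the Cauchy--Binet formula, the integrand in \eqref{eq:lelong} is the sum over all bases $I$ of $|\det f_I'|^2$, where $f_I=(f_l)_{l\in I}$.

In the term indexed by $I$, use the variables $\zeta_l=F_l^{-1}(\langle b_l,z\rangle)$, $l\in I$, and write $\zeta_l=s_l^{1/2k}e^{\ii\theta_l}$. Then
\[
  |\det f_I'|^2\,dV=\prod_{l\in I}\pi k\,ds_l\,\frac{d\theta_l}{2\pi}.
\]
On $\{|f|<1\}$, the vector $s$ lies in the simplex $\{s_l\ge0,\ \sum_{l\in I}s_l<1\}$, whose volume is $1/n!$. So \eqref{eq:lelong} yields
\[
  \sum_I\Prob\Big(z_I\big((s_l^{1/2k}e^{\ii\theta_l})_{l\in I}\big)\in\Omega\Big)\ge1,
\]
where $s$ is uniform on the simplex and the $\theta_l$ are independent uniform angles. Let $k\to\infty$. Since $z_I$ is continuous, Fatou's lemma shows that the upper limit of each term is at most $P_I$.
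\end{proof}

\subsection{Proof of Proposition \ref{prop:weighted}}

To break ties, we shift the domain of Lemma \ref{lem:conformal} by small real numbers $\eta_1,\dots,\eta_m$. Set $U_l=U+\ii\eta_l$ and $F_l=F\circ\mu_l+\ii\eta_l$, where $\mu_l$ is an automorphism of the disc such that $F_l(0)=0$. Each $\mu_l$ maps the uniform measure on the circle to a measure of density at most $\beta$, where $\beta\to1$ as $\eta\to0$.

For $x$ in the interior of $B$, consider the polytope
\[
  L_x=\big\{y\in\R^n:\ \lambda_-(\langle b_l,x\rangle)\le\langle b_l,y\rangle-\eta_l\le\lambda_+(\langle b_l,x\rangle)\ \text{ for all }l\big\}.
\]
Given a basis $I$ and signs $\sigma\in\{\pm\}^I$, let $y$ be the solution of $\langle b_l,y\rangle=\eta_l+\lambda_{\sigma_l}(\langle b_l,x\rangle)$, $l\in I$. Say that $(I,\sigma)$ is \emph{feasible at $x$} if $y\in L_x$. Writing $z_I(\zeta)=x+\ii y$ and using Lemmas \ref{lem:conformal} and \ref{lem:mass}, we obtain
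\begin{equation}\label{eq:feasible}
  1\le\frac{\beta^n}{(2r)^n}\int_B\ \sum_{(I,\sigma)\text{ feasible at }x}|\det b_I|\prod_{l\in I}\rho(\langle\sigma_lb_l,x\rangle)\ dx .
\end{equation}

The point $y$ does not depend on the $\eta_l$ with $l\notin I$. So by Fubini's theorem we can choose $\eta$ arbitrarily small so that, for almost every $x$ and all $(I,\sigma)$, none of the inequalities of index $l\notin I$ is an equality at $y$. For such an $x$, the feasible pairs give distinct vertices of $L_x$, whose normal cones are spanned by the vectors $\sigma_lb_l$, $l\in I$. These cones have disjoint interiors.

The same is then true of the simplices with vertices $0$ and $\rho(\langle\sigma_lb_l,x\rangle)\,\sigma_lb_l$, $l\in I$. All of them lie in $K_x$. Hence the sum in \eqref{eq:feasible} is at most $n!\,|K_x|$. Letting $\eta\to0$ finishes the proof. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%
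\section{Stretching the caps of the dual ball}\label{sec:moments}
%%%%%%%%%%%%%%%%%%%%%%%%

Fix $0<\delta\le1$. For $x\in B$ consider the (possibly empty) cap
\[
  C_x=\{b\in B^\circ:\langle b,x\rangle\ge1-\delta\}.
\]
For $M\ge1$, let $K_x^M$ be the polytope \eqref{eq:Kx} associated with the weight equal to $M$ on $[1-\delta,1]$ and to $1$ elsewhere. Set
\[
  \Phi_M(x)=\frac{|K_x^M|}{|B^\circ|}.
\]
We regard $\Phi_M$ as a random variable, with $x$ uniformly distributed in $B$.

If $C_x$ is empty, then $\Phi_M(x)=1$. Otherwise every point of $K_x^M$ has the form $(1-t)p+tMb$ with $p\in B^\circ$, $b\in C_x$ and $0\le t\le1$. Rounding $t$ down to a multiple of $1/n$, we get
\begin{equation}\label{eq:layers}
  K_x^M\subset\bigcup_{i=0}^{n-1}\Big[\Big(1+\frac{M-i}n\Big)B^\circ+\frac{Mi}n\,C_x\Big].
\end{equation}

\subsection{The first moment}

For $M=2$ the integral of the weight is $r=2+\delta$. Since $1+\delta/2\ge e^{\delta/3}$, Proposition \ref{prop:weighted} gives
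\begin{equation}\label{eq:first}
  \E\Phi_2\ge\frac{e^{n\delta/3}}{\nu(B)}.
\end{equation}

\subsection{The second moment}

The next bound holds for every $B$. It prevents the few points with very large caps from dominating the average in \eqref{eq:first}.

\begin{proposition}\label{prop:second}
We have $\E\Phi_2^2\le140\,e^{272\,n\delta}$.
\end{proposition}

It follows at once from two lemmas. The first is a case of Saroglou's dual logarithmic Brunn--Minkowski inequality \cite{Sar16}.

\begin{lemma}
For all $x\in B$ we have $\Phi_2(x)^2\le\Phi_4(x)$.
\end{lemma}

\begin{proof}
Triangulate $\partial K_x^2$ without adding vertices, and take cones from the origin. Each of the resulting simplices comes from a simplex $S$, spanned by $0$ and $n$ vertices of $B^\circ$, by doubling the $k(S)$ vertices that lie in $C_x$. Thus $|K_x^2|=\sum_S2^{k(S)}|S|$. The convex cones generated by the simplices $S$ have disjoint interiors. Therefore $\sum_S|S|\le|B^\circ|$ and $\sum_S4^{k(S)}|S|\le|K_x^4|$. Now apply the Cauchy--Schwarz inequality.
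\end{proof}

\begin{lemma}
We have $\E\Phi_4\le140\,e^{272\,n\delta}$.
\end{lemma}

\begin{proof}
Fix $i\in\{0,\dots,n-1\}$. Put $t=i/n$, $s=4t$ and $\tau=16\delta$, and let
\[
  Z_i=\big\{(x,p):\ x\in B,\ p\in(1-t+4/n)B^\circ+sC_x\big\}.
\]
We claim that
\begin{equation}\label{eq:Zi}
  |Z_i|\le|B||B^\circ|\,\exp(272\,n\delta+4-i/2).
\end{equation}
By \eqref{eq:layers} this implies the lemma, since $1+e^4\sum_{i\ge0}e^{-i/2}<140$. The term $1$ accounts for the points with an empty cap.

Let $\eta>0$. Mollifying the two norms, we find smooth convex functions $\varphi$ and $\psi$ on $\R^n$ such that everywhere
\[
  \nabla\varphi\in B^\circ,\qquad\nabla\psi\in B,\qquad\langle\nabla\varphi(x),x\rangle\ge\|x\|-\eta,\qquad\langle\nabla\psi(p),p\rangle\ge\|p\|_*-\eta .
\]
Define
\[
  \Psi_{\tau,s}(x',p')=\big(x'-\tau\nabla\psi(p'),\ p'+s\nabla\varphi(x')\big).
\]
The Jacobian of this map is $\det\big(\mathrm{Id}+\tau s\,\nabla^2\varphi(x')\nabla^2\psi(p')\big)\ge1$. The map stays at bounded distance from the identity, so it is proper, and hence it is a diffeomorphism of $\R^{2n}$. The key observation is that its Jacobian depends on $\tau$ and $s$ only through the product $\tau s$.

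Let $(x,p)=\Psi_{\tau,s}(x',p')$ be a point of $Z_i$. Write $p=p_0+sb$ with $\|p_0\|_*\le1-t+4/n$ and $b\in C_x$. Set $v=\nabla\psi(p')$ and $b'=\nabla\varphi(x')$. Then $x'=x+\tau v$, so $\|x'\|\le1+\tau$. Furthermore $\langle b-b',x'\rangle\le\eta$ and $\langle b'-b,x\rangle\le\delta$. Therefore
\[
  \|p'\|_*-\eta\le\langle p',v\rangle=\langle p_0,v\rangle+\frac s\tau\langle b-b',x'-x\rangle\le1-t+\frac4n+\frac s\tau(\delta+\eta).
\]
This shows that $Z_i\subset\Psi_{\tau,s}(W)$, where $W=(1+\tau)B\times RB^\circ$ and $R=1-\frac34t+\frac4n+O(\eta)$. With $\sigma=\sqrt{\tau s}=8\sqrt{\delta t}$, the key observation gives
\[
  |Z_i|\le|\Psi_{\tau,s}(W)|=|\Psi_{\sigma,\sigma}(W)|\le(1+\tau+\sigma)^n(R+\sigma)^n\,|B||B^\circ| .
\]
Let $\eta\to0$. The factor in front of $|B||B^\circ|$ is then at most $\exp\big(4+n(16\delta+16\sqrt{\delta t}-\tfrac34t)\big)$. Since $16\sqrt{\delta t}\le t/4+256\,\delta$, we obtain \eqref{eq:Zi}.
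\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Large caps are rare}\label{sec:tail}
%%%%%%%%%%%%%%%%%%%%%%%%

This is where the area comes in, through the ratio $\kappa=\alpha(B)/\nu(B)$.

\begin{proposition}\label{prop:tail}
For every integer $j\ge1$,
\[
  \Prob\big(\Phi_2>33^j\big)\le\big(10^6\,j\,n\delta\,\kappa\big)^{j/2}.
\]
\end{proposition}

We first show that if $\Phi_2(x)$ is large, then $C_x$ has large images under $j$ independent copies of $X$. We then show that, on average over $x$, these images are small.

\subsection{Sections and projections of a cap}

When $C_x$ is not empty, we denote by $\Delta_x=C_x-C_x$ its difference body. It is symmetric and contained in $2B^\circ$.

\begin{lemma}\label{lem:sections}
If $\Phi_2(x)>33^j$, then $w(\Delta_x\cap H)>1/24$ for every linear subspace $H$ of codimension at most $j-1$.
\end{lemma}

\begin{proof}
The cap is not empty, because $\Phi_2(x)>1$. Suppose that $w(\Delta_x\cap H)\le1/24$ for some such $H$, and let $\pi:\R^n\to\R^n/H$ be the quotient map. By the usual volumetric argument, there are at most $33^{j-1}$ points $d_l\in\Delta_x$ such that the sets $\pi d_l+\frac1{16}\pi\Delta_x$ cover $\pi\Delta_x$.

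So for every $d\in\Delta_x$ there are an index $l$ and a point $d'\in\Delta_x$ such that $d-d_l-\frac1{16}d'\in H$. This vector also lies in $3\Delta_x$. It follows that $\Delta_x$, and hence $C_x$, is covered by at most $33^{j-1}$ translates of
\[
  Q=\tfrac1{16}\Delta_x+3(\Delta_x\cap H).
\]
Note that $w(Q)\le\frac18+\frac18=\frac14$. By \eqref{eq:minkowski},
\[
  \Big|\Big(1+\frac{2-i}n\Big)B^\circ+\frac{2i}n\,Q\Big|\le|B^\circ|\Big(1+\frac{2-i/2}n\Big)^n\le e^{2-i/2}\,|B^\circ| .
\]
Summing over the translates and over $i$ in \eqref{eq:layers}, we find $\Phi_2(x)\le19\cdot33^{j-1}$, a contradiction.
\end{proof}

Given vectors $v_1,\dots,v_j$, define $T_{v_1,\dots,v_j}:\R^n\to\R^j$ by $b\mapsto(\langle b,v_1\rangle,\dots,\langle b,v_j\rangle)$. Let $X_1,\dots,X_j$ be independent copies of $X$, and abbreviate $T_l=T_{X_1,\dots,X_l}$.

\begin{lemma}\label{lem:lower}
For every fixed $x$ with $\Phi_2(x)>33^j$, we have
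\[
  \E|T_jC_x|\ge\frac1{48^j\,j!}.
\]
\end{lemma}

\begin{proof}
Forgetting the last coordinate projects $T_l\Delta_x$ onto $T_{l-1}\Delta_x$. The length of the fibers is a nonnegative concave function on $T_{l-1}\Delta_x$, and its value at the origin is $2h_{\Delta_x\cap\ker T_{l-1}}(X_l)$. Comparing with a cone, we get
\[
  |T_l\Delta_x|\ge\frac2l\,h_{\Delta_x\cap\ker T_{l-1}}(X_l)\,|T_{l-1}\Delta_x|,
\]
with the conventions $\ker T_0=\R^n$ and $|T_0\Delta_x|=1$.

For $l\le j$, the subspace $\ker T_{l-1}$ has codimension at most $j-1$ and is independent of $X_l$. Lemma \ref{lem:sections} thus gives $\E|T_l\Delta_x|\ge\frac1{12\,l}\,\E|T_{l-1}\Delta_x|$. Hence $\E|T_j\Delta_x|\ge1/(12^jj!)$. Finally, $|T_j\Delta_x|\le4^j|T_jC_x|$ by the Rogers--Shephard inequality \cite[Theorem 10.1.4]{Sch14}.
\end{proof}

\subsection{The average size of a projected cap}

The correspondence $x\mapsto C_x$ is monotone up to an error $2\delta$. We exploit this with the change of variables that Minty \cite{Min62} introduced for monotone operators.

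\begin{lemma}\label{lem:upper}
For all $v_1,\dots,v_j\in\partial B$,
\[
  \frac1{|B|}\int_B|T_{v_1,\dots,v_j}C_x|\,dx\le\eps_j\,e^j\prod_{l=1}^j\sqrt{2n\delta\,\kappa_{v_l}} .
\]
\end{lemma}

\begin{proof}
Write $T=T_{v_1,\dots,v_j}$ and $\tau_l=1/(n\kappa_{v_l})$. The integral is the volume of the compact set
\[
  Z=\{(x,u)\in B\times\R^j:\ u\in TC_x\}.
\]
Apply to $Z$ the volume preserving shear $(x,u)\mapsto(z,u)$, where $z=x+\sum_l\tau_lu_lv_l$. On $Z$ we have $|u_l|\le1$, so $z$ belongs to $B+\sum_l\tau_l[-v_l,v_l]$. By \eqref{eq:minkowski}, this set has volume at most
\[
  |B|\Big(1+\sum_l\tau_l\kappa_{v_l}\Big)^n\le e^j|B| .
\]

Now let $(x,u)$ and $(x',u')$ be two points of $Z$ with the same $z$. Write $u=Tb$ and $u'=Tb'$ with $b\in C_x$ and $b'\in C_{x'}$. Then $x'-x=\sum_l\tau_l(u_l-u_l')v_l$, and therefore
\[
  \sum_l\tau_l(u_l-u_l')^2=\langle b-b',x'-x\rangle=\langle b,x'-x\rangle+\langle b',x-x'\rangle\le2\delta .
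\]
So for each $z$ the possible values of $u$ lie in an ellipsoid with semiaxes $\sqrt{2\delta/\tau_l}$. The lemma follows from Fubini's theorem.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tail}}

Apply Lemma \ref{lem:upper} with $v_l=X_l$ and take expectations. The $X_l$ are independent, and $\E\sqrt{\kappa_X}\le\sqrt\kappa$. Together with Lemma \ref{lem:lower}, this gives
\[
  \frac{\Prob(\Phi_2>33^j)}{48^j\,j!}\le\eps_j\,e^j\,(2n\delta\kappa)^{j/2}.
\]
To conclude, use $j!\le j^j$, $\eps_j\le(2\pi e/j)^{j/2}$ and $48^2\cdot4\pi e^3<10^6$. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%
\section{The lower bound for the area}\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Theorem \ref{th:ratio}}

We may assume that $B$ is a polytope. Write $\nu=\nu(B)$, and recall that $\nu\ge1$ by Proposition \ref{prop:weighted}. Lemma \ref{lem:kappa} gives the upper bound, and it reduces the lower bound to the inequality $\kappa\ge c'(1+\log\nu)^{-2}$.

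Let $j=\lceil1+\log\nu\rceil$. Then $\nu\le e^{j-1}$ and $j\le2(1+\log\nu)$. If $15j>n$, then $\kappa\ge1/n>1/(15j)$ and we are done. Otherwise take $\delta=15j/n$, and let $p_j=\Prob(\Phi_2>33^j)$.

By \eqref{eq:first}, the Cauchy--Schwarz inequality and Proposition \ref{prop:second},
\[
  e^{4j+1}\le\frac{e^{5j}}{\nu}\le\E\Phi_2\le33^j+\sqrt{p_j\,\E\Phi_2^2}\le e^{4j}+12\,e^{2040j}\sqrt{p_j}.
\]
Hence $p_j\ge e^{-4080j}$. On the other hand, Proposition \ref{prop:tail} gives $p_j\le(15\cdot10^6j^2\kappa)^{j/2}$. It follows that
\[
  \kappa\ge\frac{e^{-8160}}{15\cdot10^6\,j^2}\ge\frac{e^{-8160}}{6\cdot10^7\,(1+\log\nu)^2}.\qquad\square
\]

\subsection{Proof of Theorem \ref{th:main} and Corollary \ref{cor}}

On $[1,\infty)$ the function $\nu/(1+\log\nu)^2$ has minimum $e/4$. So Theorem \ref{th:ratio} implies Theorem \ref{th:main} with $c=c'e/4$.

For the corollary, we may assume that $B$ is centered at the origin. The function $x\mapsto\area_{B-x}(\partial(B-x))$ is even, and it is convex by \cite[Section 3.1]{BST20}. It is therefore smallest at $x=0$, which gives the first claim. Under the hypothesis of the second claim, it also gives $\alpha(B)\le1$. Since $\nu/(1+\log\nu)^2$ tends to infinity with $\nu$, Theorem \ref{th:ratio} then bounds $\nu(B)$ by a universal constant. \hfill$\square$

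\begin{remark}
The constant $C$ in Corollary \ref{cor} cannot be smaller than $2$, even in high dimensions. Indeed, the bodies of Proposition \ref{prop:example} satisfy $\alpha(B_n)<1$ and $\nu(B_n)=2-n\,2^{1-n}$.
\end{remark}

\begin{thebibliography}{OAI26b}

\bibitem[AT04]{AT04}
J.~C. \'Alvarez Paiva and A.~C. Thompson, \emph{Volumes on normed and Finsler spaces}, in: A sampler of Riemann--Finsler geometry, MSRI Publ. 50, Cambridge Univ. Press, 2004, 1--48.

\bibitem[BST20]{BST20}
F.~Balacheff, G.~Solanes and K.~Tzanev, \emph{The Santal\'o point for the Holmes-Thompson boundary area}, arXiv:2012.11440.

\bibitem[Dem12]{Dem12}
J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[Gol32]{Gol32}
S.~Go\l\k{a}b, \emph{Quelques probl\`emes m\'etriques de la g\'eom\'etrie de Minkowski}, Travaux de l'Acad\'emie des Mines \`a Cracovie 6 (1932).

\bibitem[Gro19]{Gro19}
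R.~Gross, \emph{A conformal Skorokhod embedding}, Electron. Commun. Probab. 24 (2019).

\bibitem[HT79]{HT79}
R.~D. Holmes and A.~C. Thompson, \emph{$n$-dimensional area and content in Minkowski spaces}, Pacific J. Math. 85 (1979), 77--110.

\bibitem[Kup08]{Kup08}
G.~Kuperberg, \emph{From the Mahler conjecture to Gauss linking integrals}, Geom. Funct. Anal. 18 (2008), 870--892.

\bibitem[Min62]{Min62}
G.~J. Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. 29 (1962), 341--346.

\bibitem[Mus04]{Mus04}
Z.~Mustafaev, \emph{Some geometric inequalities for the Holmes-Thompson definitions of volume and surface area in Minkowski spaces}, J. Inequal. Pure Appl. Math. 5 (2004), Article 17.

\bibitem[OAI26a]{OAI26a}
OpenAI, \emph{The symmetric Mahler conjecture and its equality cases}, preprint, 2026 (quoted from memory).

\bibitem[OAI26b]{OAI26b}
OpenAI, \emph{Petty's projection-volume conjecture in dimensions at least four}, preprint, 2026, github.com/openai/math.

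\bibitem[Sar16]{Sar16}
C.~Saroglou, \emph{More on logarithmic sums of convex bodies}, Mathematika 62 (2016), 818--841.

\bibitem[Sch14]{Sch14}
R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge Univ. Press, 2014.

\bibitem[Tho96]{Tho96}
A.~C. Thompson, \emph{Minkowski geometry}, Cambridge Univ. Press, 1996.

\end{thebibliography}

\end{document}
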